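\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathfrak G}
\newcommand{\C}{\mathbb C}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Irreducible Branchings of $gl(m|n)$:\\[2mm]
Dynkin's Theorem for the General Linear Superalgebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
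\end{center}

\begin{abstract}
The finite-dimensional irreducible representations of $gl(m|n)$ which remain irreducible on some subalgebra not containing $sl(m|n)$ are classified. Nothing is assumed about the subalgebra or the highest weight. Every such branching is shown to arise from one of twelve explicit cases, and the simple subalgebras which occur are listed completely. For $osp(m|n)$ only the antisymmetric tensors remain irreducible. Several cases have no counterpart for Lie algebras. Among them are rectangular diagrams with two rows or two columns, two continuous families, and an embedding of $sq(4)$ in $gl(64|64)$ with irrational highest weight.
\end{abstract}

\section{Introduction}

A basic question about any branching rule is when it has only one term. For complex simple Lie algebras this was answered by Dynkin \cite{Dyn}, as the main step in his determination of the maximal subalgebras of the classical Lie algebras. For $sl(N)$ the non-trivial examples are the antisymmetric tensors on $so(N)$, the symmetric tensors on $sp(N)$, and some antisymmetric tensors of low rank on $sl(r)$, $so(10)$ and $E_6$. Seitz \cite{Sei} extended the theory to positive characteristic.

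Much less is known for Lie superalgebras. Shchepochkina \cite{Shc} described the maximal subalgebras which are far from simple. She left aside the simple ones, for which an analogue of Dynkin's theorem is required. Gould and Zhang \cite{GZ1}, in deriving their two-column $gl(m|n)\downarrow osp(m|n)$ branching rules, showed that the antisymmetric tensors remain irreducible on $osp(m|n)$. These ``minimal'' representations are the input for their construction of trigonometric R-matrices \cite{GZ2}. To our knowledge the representations with this property have not been classified, even for the single subalgebra $osp(m|n)$.

In this paper we solve the problem for all subalgebras of $gl(m|n)$ and all finite-dimensional irreducible representations, typical or atypical. The result is Theorem \ref{main} and Table \ref{tab} of Section \ref{final}. Only the first three rows of the table resemble Dynkin's list. Most of the others come from queer and Heisenberg superalgebras. A complete list of maximal subalgebras would also require the corresponding theorem for the other ambient simple superalgebras, which we do not treat here.

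Two methods are used. If the subalgebra has a quadratic Casimir invariant, Schur's lemma puts a quadratic element into the annihilator of the representation. This determines the representation, and the subalgebra is then found by Faulkner's construction \cite{Fau} of a graded algebra from a Casimir tensor. The strange and Cartan type superalgebras have no such invariant in general. For these we compare the first components of suitable gradations, an idea which goes back to Dynkin and Seitz. The new ingredients are a bound on the length of a gradation, and the opposing dominance conditions which arise when each component contains vectors of both parities.

\section{Irreducible subalgebras of $gl(m|n)$}

All spaces are complex, finite-dimensional and $\mathbb Z_2$-graded. A module is simple, or irreducible, if it has no proper non-zero graded submodule. Throughout,
\[
V=\C^{m|n},\qquad m,n\geq1,\qquad N=m+n\geq3,\qquad \g=gl(V).
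\]
The case $mn=0$ is Dynkin's, and simple $gl(1|1)$-modules have dimension at most 2. We write $v_a$ for a homogeneous basis of $V$, $\epsilon_a$ for the weights, $E_{ab}$ for the matrix units, $z$ for the identity matrix, and $Z=\C z$. The tensor module with diagram $\lambda$ is $S_\lambda V$. It is simple if $\lambda_{m+1}\leq n$ and zero otherwise \cite{BR,Ser}. Changing the parity of $V$ transposes $\lambda$, and so interchanges $S^kV$ and $\Lambda^kV$.

To {\it twist} a module is to tensor it with a one-dimensional module, of either parity. We write $L\approx L'$ for modules which differ by a twist, and call $L$ {\it elementary} if $L\approx\C$, $V$ or $V^*$. We say that $(\h,L)$ is an {\it irreducible pair} if
\begin{itemize}
\item $\h$ is a subalgebra of $\g$ which contains $Z$ but not $sl(V)$;
\item $L$ is a simple $\g$-module which is not elementary and is simple over $\h$.
\end{itemize}
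The condition $Z\subset\h$ is harmless, since $sl(V)$ is perfect. We are free to change the parity of $V$, to replace $V$ or $L$ by its dual, and to twist $L$. All classifications below are understood up to these operations.

\begin{Lemma}\label{small}
Let $M$ be a simple $gl(Y)$-module with $\dim M>1$. A subalgebra which is irreducible on $M$ is irreducible on $Y$. Moreover $\dim M\geq\dim Y$, and for $\dim Y\geq3$ equality implies $M\approx Y$ or $Y^*$.
\end{Lemma}

\pf A subalgebra which is reducible on $Y$ lies in a proper parabolic subalgebra. It therefore preserves the invariants of the nilradical, which form a proper non-zero subspace of $M$.

The stabilizer of the highest weight line $\C v$ is also a proper parabolic subalgebra, so $\dim(\C v+gl(Y)v)\geq\dim Y$. Equality means that the highest weight is $k\epsilon_1$ with $k\neq0$, up to twist and duality. Then
\begin{equation}\label{kk}
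E_{12}E_{13}E_{31}E_{21}v=k(k-1)v ,
\end{equation}
so $M$ has a further weight unless $k=1$.
\epf

Thus in an irreducible pair $\h$ is irreducible on $V$, and its centre is $Z$. Let $\Lambda(r)$ be the Grassmann algebra and $W(r)$ its algebra of derivations. Let $hei(2r)$ be the Heisenberg superalgebra with $2r$ odd generators. The symbol $\odot$ denotes a sum of commuting subalgebras with their centres identified. We quote the Main Theorem of \cite{Shc}.

\begin{Proposition}\label{red}
Let $\h\supset Z$ be irreducible on $V$. Then either $\s\subset\h/Z\subset\operatorname{der}\s$ for a simple Lie superalgebra $\s$, or $\h$ lies in one of the following:

{\rm(a)} $gl(U)\odot gl(U')$ acting on $U\otimes U'$, where $\dim U,\dim U'\geq2$;

{\rm(b)} $q(r)\odot q(s)$ acting on a simple summand $\C^{rs|rs}$ of $\C^{r|r}\otimes\C^{s|s}$;

{\rm(c)} $(gl(U)\otimes\Lambda(r))\rtimes W(r)$ acting on $U\otimes\Lambda(r)$, where $r\geq1$;

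{\rm(d)} $hei(2r)\rtimes so(2r)$ acting on the spinor module $\Lambda(r)$.
\end{Proposition}

In the first case we call $\s$ the {\it socle} of $\h$ and write $\hat\s$ for its preimage in $\h$. It is not a Lie algebra, because $V$ has both parities. By Kac's classification \cite{Kac1}, $\s$ is basic classical or one of
\[
psq(r),\ spe(r),\ W(r)\quad(r\geq3),\qquad S(r),\ \tilde S(r)\quad(r\geq4),\qquad H(r)\quad(r\geq5),
\]
with $r$ even for $\tilde S(r)$. The only non-trivial central extensions of the algebras displayed are the following \cite{FL,Shc}: the extension $sq(r)=[q(r),q(r)]$ of $psq(r)$, the Poisson extension of $H(r)$, and Sergeev's extension $as$ of $spe(4)$. The last is treated in the Appendix.

\section{Quadratic relations and Casimir invariants}

Let $U_2\subset U(\g)$ be the span of the products of at most two generators. Its action on $V\otimes V$ gives a $\g$-module map
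\[
U_2\longrightarrow\End(S^2V)\oplus\End(\Lambda^2V).
\]
Call a weight $\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_d$ {\it pure} if $\{a,b\}\cap\{c,d\}=\emptyset$. The corresponding weight space of $U_2$ is spanned by $E_{ac}E_{bd}$ and $E_{ad}E_{bc}$, and the above map is bijective in this weight. Let $X^+(ab|cd)\in U_2$ correspond to the matrix unit $v_cv_d\mapsto v_av_b$ of $\End(S^2V)$, when both monomials are non-zero. Define $X^-(ab|cd)$ in the same way from $\Lambda^2V$. These are relations of the kind which define the Joseph ideal \cite{BC}.

\begin{Lemma}\label{all}
Let $L$ be simple. If $\Ann L$ contains an element of $U_2$ of pure weight which is non-zero on $S^2V$, then it contains every $X^+$. The same holds for $\Lambda^2V$ and $X^-$.
\end{Lemma}

\pf If an index is repeated, the element is a multiple of some $X^+$. Otherwise $X^+(ab|cd)$ and $X^-(ab|cd)$ generate non-isomorphic simple modules over $gl(\C v_a+\C v_b)$. In both cases some $X^+(ab|cd)$ lies in $\Ann L$.

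Commutators with matrix units allow us to replace one index by any index which does not occur on the other side, provided the new monomial is non-zero. We may also permute indices of equal parity. Finally we may exchange the two sides, since $L$ is isomorphic to its contravariant dual. Let $v_1$ be even. These reversible moves lead from any symbol to one of the form $(11|cd)$, and they connect all symbols of that form. A change of parity gives the second statement.
\epf

When $m=1$ we let $S^kV$ denote the simple module with highest weight $k\epsilon_1$ for any $k\in\C$. Likewise $\Lambda^kV$ is defined for $k\in\C$ when $n=1$. These extra modules will not occur in the final list.

\begin{Lemma}\label{jos}
If all $X^-$ annihilate a simple module $L$, then $L$ or $L^*$ is a twist of some $S^kV$. If all $X^+$ do, then $L$ or $L^*$ is a twist of some $\Lambda^kV$. If both families do, $L$ is elementary.
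\end{Lemma}

\pf Put the even indices first, and let $v$ be a highest weight vector, of weight $\lambda$. For $a<b<N$ the product $E_{Na}E_{Nb}$ is a multiple of $X^-(NN|ab)$. Applying $E_{aN}$ to $E_{Na}E_{Nb}v=0$, with $a$ even, gives
\begin{equation}\label{hw}
(\lambda_a+\lambda_N+1)E_{Nb}v=0 .
\end{equation}
If $E_{Nb}v=0$, then $\lambda$ is a multiple of the supertrace on the indices $b,\ldots,N$. So $E_{N2}v=0$ gives $L\approx S^kV$.

Otherwise let $b\geq2$ be the last index below $N$ with $E_{Nb}v\neq0$, and twist so that $\lambda_N=-1$. By (\ref{hw}), $\lambda_a=0$ for all even $a<b$. If $b$ is odd, the relations $E_{Nc}^2=0$ for odd $c<N$ show that
\[
\lambda=(0,\ldots,0\,|\,0,\ldots,0,-1,\ldots,-1).
\]
If $b$ is even, a later even index would have coordinate $1>\lambda_1$. Hence $b=m$ and $\lambda=(0,\ldots,0,\lambda_m|-1,\ldots,-1)$. These are the highest weights of the modules $S^kV^*$.

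The second statement follows by changing parity. The third follows from (\ref{kk}), since $E_{31}E_{21}$ is a multiple of an $X^+$ when $v_1$ is even.
\epf

\begin{Lemma}\label{nopure}
A $\g$-submodule of $\End(S^2V)$ without pure weights lies in the image of $\g$.
\end{Lemma}

\pf Its weights are roots or zero. An element $\omega$ of weight $\epsilon_a-\epsilon_c$ has the form $\omega(v_cv_b)=\kappa_bE_{ac}(v_cv_b)$, where $b$ runs over the indices with $v_cv_b\neq0$ and $v_av_b\neq0$. Let $x\neq c$ and $y\neq a$ be two distinct such indices. Then $[E_{xy},\omega]$ has pure weight, so it vanishes. Evaluating it on $v_cv_y$ gives $\kappa_x=\kappa_y$. As there is an index different from $a$ and $c$, all the $\kappa_b$ are equal, and $\omega\in\C E_{ac}$.

If $\omega$ has weight zero, it follows that $[\omega,E_{ac}]=\kappa_{ac}E_{ac}$, with $\kappa_{ac}=-\kappa_{ca}$ and $\kappa_{ab}+\kappa_{bc}=\kappa_{ac}$. After subtracting a diagonal matrix, $\omega$ commutes with $\g$. It is then a multiple of $z$.
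\epf

\begin{Proposition}\label{cas}
Let $(\h,L)$ be an irreducible pair, and let $u\in U_2$ be even and commute with $\h$. If $u$ is not a scalar on $S^2V$, then $L\approx\Lambda^kV$ up to duality, and $u$ is a scalar on $\Lambda^2V$.
\end{Proposition}

\pf By Schur's lemma $u-c\in\Ann L$ for some constant $c$. Suppose $u$ acted on $S^2V$ as an element of $\g$. That element would commute with $\h$ and so be a scalar, contrary to hypothesis. By Lemmas \ref{nopure} and \ref{all}, every $X^+$ therefore annihilates $L$. If $u$ were not a scalar on $\Lambda^2V$, so would every $X^-$. Now apply Lemma \ref{jos}.
\epf

This already disposes of case (a) of Proposition \ref{red}. Up to constants, the Casimir invariant of $gl(U)$ acts on $V\otimes V$ by permuting the two factors $U$. So it is a scalar on neither $S^2V$ nor $\Lambda^2V$, and {\it case {\rm(a)} gives no irreducible pair}.

\section{Gradations and their first components}

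Let $V=V_0\oplus\cdots\oplus V_\ell$, with all $V_d\neq0$. Let $\g_i$ consist of the maps which send each $V_d$ into $V_{d-i}$. A simple $\g$-module then has a gradation $L=L^0\oplus L^1\oplus\cdots$ with $\g_iL^j\subset L^{j-i}$. The last $j$ with $L^j\neq0$ is the {\it height} $\hgt L$. The first component is simple over $\g_0$, so
\[
L^0=L_0\otimes\cdots\otimes L_\ell ,
\]
where the {\it factor} $L_d$ is a simple $gl(V_d)$-module. The factors determine $L$.

\begin{Lemma}\label{height}
{\rm(i)} Let $d_1\leq\cdots\leq d_N$ be the degrees of a basis of $V$. If $N\geq4$ and $L$ is not elementary, then $\hgt L\geq d_N+d_{N-1}-d_2-d_1$.

{\rm(ii)} Suppose $L$ is simple over $\h\subset\g_{\geq-1}$, and $\h$ has a subalgebra $\kk\subset\g_{\geq0}$ of codimension $(0|r)$. Then $\hgt L\leq r$.
\end{Lemma}

\pf (i) The product $E_{1N}E_{2,N-1}$ has pure weight and is non-zero on both $S^2V$ and $\Lambda^2V$. By Lemmas \ref{all} and \ref{jos} it is non-zero on $L$.

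(ii) The space $L^0$ is stable under $\kk$. By the PBW theorem, $L$ is spanned by its images under products of at most $r$ elements of $\h$.
\epf

For the rest of this section $\h=\bigoplus\h_i$ is a graded subalgebra, with positive and negative parts $\h_\pm$.

\begin{Lemma}\label{top}
Let $L$ be simple over $\h$. Then $L^0$ is the space of $\h_+$-invariants, it is simple over $\h_0$, and $L=U(\h_-)L^0$. In particular $L^1=\h_{-1}L^0$. If $\dim L_d>1$, then $V_d$ is simple over $\h_0$.
\end{Lemma}

\pf A non-zero $w\in L^j$ killed by $\h_+$ generates $L=U(\h_-)U(\h_0)w$. Hence $j=0$ and $U(\h_0)w=L^0$. Each factor of $L^0$ is then simple over $\h_0$, and Lemma \ref{small} applies.
\epf

On the other hand, $L^1$ can be computed from $\g$. For $gl(Y)$-modules $P$ and $Q$, let $\Omega(P,Q)$ be the operator $\sum(-1)^{[b]}E_{ab}\otimes E_{ba}$ on $P\otimes Q$. An element of $\g_{-1}\otimes L^0$ vanishes in $L^1$ exactly when its image is killed by $\g_1$. Identifying $\g_1^*$ with $\g_{-1}$ by the supertrace, we obtain
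\begin{equation}\label{theta}
L^1=\bigoplus_d\Hom(V_d,V_{d+1})L^0\cong\bigoplus_d\operatorname{im}\Theta_d,\qquad
\Theta_d=\Omega(V_d^*,L_d)+\Omega(V_{d+1},L_{d+1}).
\end{equation}
Here $\Theta_d$ acts on $V_d^*\otimes V_{d+1}\otimes L^0$. Its two summands are the characteristic matrices of \cite{JG}. We need the following elementary facts, in which the eigenvalues are obtained from those of the Casimir invariant.
\begin{itemize}
\item[(C1)] $\Omega(Y,P)$ or $\Omega(Y^*,P)$ is a scalar only if $\dim P=1$, for simple $P$.
\item[(C2)] If $Y$ has only one parity, these operators have distinct eigenvalues on the simple summands of $Y\otimes P$, respectively $Y^*\otimes P$.
\item[(C3)] Let $Y=\C^{1|1}$, and let $\langle a,b\rangle$, with $a+b\neq0$, be the simple module with weights $(a|b)$ and $(a-1|b+1)$. Then $\Omega(Y^*,\langle a,b\rangle)$ has eigenvalues $1-a$ and $b$, and $\Omega(Y,\langle a,b\rangle)$ has eigenvalues $a$ and $-b-1$. Each is counted twice.
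\item[(C4)] Let $A$ be diagonalizable with two eigenvalues $x\neq x'$ of equal multiplicity. Then $A\otimes1+1\otimes B$ has at least half of full rank, with equality exactly when $(B+x)(B+x')=0$. The operators in (C3) are of the form $A$ whenever their eigenvalues differ.
\end{itemize}
For integers $a\geq1$ and $b\geq0$, the module $\langle a,b\rangle$ has the hook diagram $(a,1^b)$. We call the hook {\it proper} if it is neither a row nor a column.

\begin{Lemma}\label{two}
Suppose that every $V_d$ contains vectors of both parities, and that some factor is one-dimensional. After a twist the following hold.

{\rm(i)} All one-dimensional factors are trivial. The others form an initial segment $L_0,\ldots,L_{p-1}$, the {\rm head}, and a final segment, the {\rm tail}. The weights of the head have non-negative integral coordinates. If $p\geq2$, all coordinates of all weights of $L_0$ are positive.

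{\rm(ii)} If the tail is empty and $V_0,\ldots,V_{p-1}$ have dimension $2$, then $L\approx S_\lambda V$, where $\lambda$ has the diagonal hooks $L_0,\ldots,L_{p-1}$.

{\rm(iii)} If $\dim V_{p-1}=2$ and $L_{p-1}$ is a proper hook, then $\Theta_{p-1}$ is invertible.
\end{Lemma}

\pf The space $L^0$ is killed by $\g_1,\g_2,\ldots$. So for $d<d'$, any even coordinate of any weight of $L_d$ exceeds any even coordinate of any weight of $L_{d'}$ by a non-negative integer. The same holds for odd coordinates. A one-dimensional factor has weight $(c,\ldots,c\,|-c,\ldots,-c)$. Hence all such factors have the same $c$, which we take to be $0$, and any factor between two of them is trivial. A non-trivial factor in the head has a positive even coordinate and a positive odd coordinate among its weights, because odd root vectors act on it non-trivially. This proves (i).

The same inequalities say that the arms and the legs of the hooks in (ii) decrease strictly. So they are the diagonal hooks of a diagram $\lambda$, and their product is the first component of $S_\lambda V$ \cite{BR}. Part (iii) follows from (C3).
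\epf

Replacing $V$ by $V^*$ exchanges head and tail. Usually they cannot both be present.

\begin{Lemma}\label{ends}
In the situation of Lemma \ref{two}, let the head be $S^kV_0$ or $\Lambda^kV_0$ and the tail be $S^jV_\ell^*$ or $\Lambda^jV_\ell^*$, with $k,j\geq1$. If $\h_{-\ell}=0$ and $\h_+\neq0$, then $L$ is reducible over $\h$.
\end{Lemma}

\pf Let $P$ and $Q$ be the corresponding powers of $V$ and $V^*$. Then $L^0\subset P\otimes Q$, and $L$ is a quotient $M/M'$ of $M=U(\g)L^0$. For $X\in\g$, let $c_X$ be the contraction of one $V$ and one $V^*$ in $P\otimes Q$ by means of $X$. The joint kernel of the $c_X$ with $X\in\h$ is stable under $\h$. It contains $L^0$, since $\h_{-\ell}=0$.

Choose basis vectors $v_a\in V_\ell$ and $v_b\in V_0$ such that $v_a^k\otimes(v_b^*)^j\neq0$. The weight of this vector is Weyl conjugate to a weight of $L^0$, so it occurs in $L$. Fix $X\neq0$ in $\h_+$, and let $\varphi(w)$ be the coefficient of $v_a^{k-1}\otimes(v_b^*)^{j-1}$ in $c_Xw$. This functional is a non-trivial combination of the coefficients of the monomials
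\[
v_a^{k-1}v_d\otimes(v_b^*)^{j-1}v_c^*,\qquad X_{cd}\neq0 .
\]
Since $X\in\h_+$, the sets $\{a,d\}$ and $\{b,c\}$ are disjoint. So each of these monomials spans a weight space of $P\otimes Q$. Its weight occurs in $L$, as one sees by applying $gl(\C v_a+\C v_d)\oplus gl(\C v_b+\C v_c)$. Thus $\varphi$ vanishes on $M'$ and on $U(\h)L^0$, but not on $M$.
\epf

\section{Basic classical subalgebras}

\begin{Proposition}\label{basic}
The irreducible pairs with basic classical socle are the following, where $\hat\s$ is given modulo scalars:

{\rm(i)} $osp(V)$, with $L=\Lambda^kV$, $k\geq2$;

{\rm(ii)} $sl(U)$ acting on $V=\Lambda^2U$, with $L=\Lambda^2V$;

{\rm(iii)} $sl(1|2)$ acting on a simple module of dimension $(2|2)$ whose $sl(2)$-singlets are even, with $L=\Lambda^kV$, $k\geq2$;

{\rm(iv)} $osp(2|4)$ acting on a simple module of dimension $(6|4)$, with $L=\Lambda^2V$ or $\Lambda^3V$.
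\end{Proposition}

\pf The outer derivations of $\s$ are even and preserve its invariant form. Simple $\hat\s$-modules have one-dimensional highest weight spaces. So Clifford's argument gives $V=V'\otimes V''$, with $V'$ simple over $\hat\s$ and $\h\subset gl(V')\odot gl(V'')$. As case (a) has been excluded, $V$ is simple over $\hat\s$.

Lift the Casimir tensor of $\s$ to an element $C\in U_2$, and let $C_V\in\g$ be its matrix on $V$. If $y\in\g$ normalizes $\hat\s$, then $[y,C]=zD(y)$ with $D(y)\in\hat\s$. Evaluation on $V$ gives $D(y)=[y,C_V]$. Hence $C_V$ normalizes $\hat\s$, and $u=C-zC_V$ commutes with the whole normalizer. By Proposition \ref{cas} we may choose the parity of $V$ so that $u$ is a scalar $c$ on $\Lambda^2V$.

Regard the operator $u-c$ on $V\otimes V$ as a symmetric tensor $\omega\in\g\otimes\g$. Let $\G_0$ be the smallest subspace of $\g$ with $\omega\in\G_0\otimes\G_0$. It is an ideal in the normalizer of $\hat\s$. Modulo $Z$ in both places, $\omega$ is twice the Casimir tensor of $\s$, so $\G_0+Z$ has socle $\s$. If $u$ were also a scalar on $S^2V$, then $\omega$ would be a combination of the identity and the permutation, and $\hat\s$ would contain $sl(V)$. Thus $L\approx\Lambda^kV$, by Proposition \ref{cas}.

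Following Faulkner, put
\[
\G=V^*\oplus\G_0\oplus V,\qquad [V,V]=[V^*,V^*]=0,
\]
and define $[v,f]\in\G_0$ by contracting one leg of $\omega$ with $v\in V$ and $f\in V^*$. The Jacobi identity says precisely that $\omega$ is invariant and vanishes on $\Lambda^2V$. Brackets with $V$ show that every non-zero ideal meets $V$, so $\G$ is simple. The inverse of $\omega$ and the pairing of $V$ with $V^*$ give a non-degenerate even invariant form. By \cite{Kac1}, $\G$ is basic classical or $H(r)$ with $r\geq6$ even.

The gradations with three terms are read off from the root systems; see also \cite{Kac3}. They are as follows.
\begin{itemize}
\item For $H(r)$ the only one gives degrees $\pm1$ to a pair of dual generators $\xi_\pm$. The Hamiltonians divisible by $\xi_+\xi_-$ then form a non-central abelian ideal of $\G_0$, which is impossible.
\item In type $sl$ we have $V=U\otimes U'$. Either $\G_0\supset sl(V)$ or $\G_0$ has two commuting non-central ideals. Both are impossible.
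\item Type $osp$ gives the modules $V$ in (i) and (ii), $D(2,1;\alpha)$ gives those in (iii), and $F(4)$ gives that in (iv). The algebra $G(3)$ has no such gradation.
\end{itemize}
In all four cases $n\geq2$, so $k$ is an integer. It remains to determine its possible values.

(i) The spaces $\Lambda^j\C^m\otimes S^{k-j}\C^n$ are simple and non-isomorphic over $so(m)\oplus sp(n)$, except that $j=m/2$ gives two non-isomorphic halves. The odd generators map each of these simple modules non-trivially to each one with a neighbouring value of $j$. So $\Lambda^kV$ is simple for all $k$.

(ii) Littlewood's formula \cite[I.5]{Mac} gives $\Lambda^2V=S_{(2,1,1)}U$. For $k\geq3$ it shows that $\Lambda^kV$ contains the diagrams $(k,1^k)$ and $(k-1,2,2,1^{k-3})$. Both modules are non-zero unless $U=\C^{2|1}$, which falls under (iii).

(iii) A $gl(1|2)$-weight $(a|b,b')$ is typical when $(a+b)(a+b'-1)\neq0$. The module $V$ has highest weight $(c|0,0)$ with $c\neq0,1$. Then $\Lambda^kV$ has highest weight $(kc-k+1|k-1,0)$, which is typical. Its dimension $4k$ is that of the typical simple module \cite{Kac2}.

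(iv) Over $sp(4)$ we have $V=\mathbf 1+\mathbf 4+\mathbf 5$, with $so(2)$-weights $3,2,1$. For this gradation $\hgt\Lambda^kV=\min(k,5)+1$, so $k\leq3$ by Lemma \ref{height}(ii). The highest weight $(7|2,0)$ of $\Lambda^3V$ is typical, and $\dim\Lambda^3V=160=2^4\cdot10$. So $\Lambda^3V$ is simple.

On the highest weight $(a|b,b')$ the Casimir invariant takes the value $(a-2)^2-(b+2)^2-(b'+1)^2$, up to a constant. It is a scalar on $\Lambda^2V$, by the Jacobi identity of $F(4)$. The constituents of $\Lambda^2V$ over the even subalgebra are
\[
(5|1,0),\quad(4|1,1),\quad(4|2,0),\quad(3|2,1),\quad(3|1,0),\quad(2|2,0),
\]
with values $-1,-9,-13,-19,-9,-17$. Only the first can be the highest weight of a composition factor.
\epf

\section{Periplectic subalgebras}

\begin{Proposition}\label{peri}
There is no irreducible pair with $\hat\s=spe(r)\oplus Z$.
\end{Proposition}

\pf Put $E=\C^r$. We have $\h_{-1}=\Lambda^2E^*$ and $\h_1=S^2E$, while $\h_0$ is $sl(E)$ plus a centre. The module $V$ has a compatible gradation. Indeed it is a quotient of a finite-dimensional graded induced module, and simple modules over a finite-dimensional graded algebra are gradable. Each $V_d$ has only one parity.

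Let $Y$ be $V$ or $L$, and suppose one of its components is a simple $sl(E)$-module $[\nu]$ of highest weight $\nu$. The next component is a quotient of $\Lambda^2E^*\otimes[\nu]$ and embeds in $S^2E^*\otimes[\nu]$. Call $i$ a corner of $\nu$ if $\nu_i>\nu_{i+1}$ or $i=r$. Pieri's rule gives:
\begin{itemize}
\item[(P)] the next component is multiplicity free, with highest weights $\nu-\epsilon_i-\epsilon_j$ for corners $i<j$. The dual statement holds for the preceding component.
\end{itemize}
In particular no component is one-dimensional. A tensor product of two non-trivial $sl(E)$-modules is reducible. So exactly one factor $L_e$ has dimension greater than 1. The module $V_e$ is simple, of dimension $M\geq r$.

Since $\Hom(V_d,V_{d+1})$ contains both $\Lambda^2E^*$ and $S^2E^*$, we have
\begin{equation}\label{pdim}
\dim V_d\dim V_{d+1}\geq r^2,\qquad\hbox{whereas}\qquad \dim L^1\leq\tfrac12r(r-1)\dim L^0 .
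\end{equation}
Hence the scalar $\Theta_d$ vanishes for $d\neq e-1,e$. By (C2), $L^1$ contains $V_{e+1}\otimes P$ for all but at most one of the simple $gl(V_e)$-summands $P$ of $V_e^*\otimes L_e$. Likewise it contains $V_{e-1}^*\otimes P$ for all but at most one summand $P$ of $V_e\otimes L_e$.

Dynkin's theorem \cite{Dyn} for $sl(E)\subset sl(V_e)$ leaves three possibilities, up to replacing $V$ by $V^*$.

\medskip\noindent{\bf (i)} $L_e\approx V_e$. If $e>0$, then $L^1$ contains $V_{e-1}^*\otimes\Lambda^2V_e$ or $V_{e-1}^*\otimes S^2V_e$. So
\[
\dim L^1/\dim L^0\geq r^2(M-1)/2M\geq r(r-1)/2 .
\]
By (\ref{pdim}), $M=r$ and $L^1=\Lambda^2E^*\otimes V_e$, which contradicts (P). Thus $e=0$. The summand $V_1\otimes sl(V_0)$ is too large to occur in $L^1$. The vanishing of $\Theta_0$ on it, and of all the other $\Theta_d$, means that $L$ and $V$ have the same factors up to a common twist. So $L$ is elementary.

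\medskip\noindent{\bf (ii)} $V_e=E$ and $L_e=[\nu]$. Suppose $e<\ell$. Then $V_{e+1}=E^*$ by (P), and $L^1$ contains $E^*\otimes[\nu-\epsilon_j]$ for all corners $j$ but one. The exception is $j=r$, since $\nu-2\epsilon_r$ is forbidden. Two further corners $i,j$ would give $\nu-\epsilon_i-\epsilon_j$ twice, so there is just one, say $j$. Then (P) forces $\nu_j-\nu_{j+1}=1$ and $j=1$. Thus $L_e\approx V_e$.

Suppose $e=\ell$. Then $V_{e-1}=S_{(2,1)}E$. The highest weight $\nu+\epsilon_j-\epsilon_{r-1}-2\epsilon_r$ of $V_{e-1}^*\otimes[\nu+\epsilon_j]$ is allowed by (P) only for $j=r$. Hence $L_e\approx S^kE^*$ and $L^1\supset S_{(2,1)}E^*\otimes S^{k-1}E^*$. By (P), $L^1$ is simple, so $k=1$. In both situations we are back in case (i), up to duality.

\medskip\noindent{\bf (iii)} $L_e\approx\Lambda^2V_e$, where $V_e$ is $S^2E$, or $\Lambda^2E$ with $r\geq4$, or the dual of one of these. By (P), a component next to $V_e$ is $sl(E)$ or $\Lambda^2V_e$, of dimension at least $r^2-1$. Since $M\geq6$, every summand $P$ above other than $V_e$ has $\dim P\geq\dim L_e$. All of these are excluded by (\ref{pdim}). Hence $e=0$ and $L^1=V_1\otimes V_0$. This has at least four constituents by Pieri's rule. But the highest weight of $\Lambda^2V_0$ has at most three corners, so (P) allows at most three.
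\epf

\section{Subalgebras of vector fields}

\begin{Proposition}\label{vect}
The algebras in case {\rm(c)} of Proposition \ref{red} give the irreducible pairs $(\Lambda(2)\rtimes W(2),\Lambda^kV)$, with $V=\Lambda(2)$ and $k\geq2$, and no others. The only irreducible pair with socle of Cartan type is $(W(3)+Z,\Lambda^2V)$, where $V=\Lambda(3)/\C$ is taken with dimension $(4|3)$.
\end{Proposition}

\pf In case (c), grade $V$ by the degree in $\Lambda(r)$. Lemma \ref{height} gives $2r\leq r$ if $\dim U\geq2$, and $2r-2\leq r$ if $\dim U=1$. So $V=\Lambda(2)$ and $\hgt L\leq2$. The square of the matrix unit joining the two even basis vectors is an $X^+$ of degree 4, and it must vanish on $L$. Lemmas \ref{all} and \ref{jos} give $L\approx\Lambda^kV$. These modules are already simple over the subalgebras $sl(1|2)\cong W(2)$ of Proposition \ref{basic}(iii).

Now let $\s$ be of Cartan type. Let $\kk\subset\h$ be the preimage of the vector fields vanishing at the origin. It has codimension $(0|r)$. The fields of $\s$ vanishing to second order lift to an ideal $\n$ of $\kk$. The even part of $\n$ lies in the nilpotent radical of the even part of $\hat\s$, so $\n$ acts nilpotently by Engel's theorem. Choose a simple $\kk$-submodule $F_0\subset V$, which is then killed by $\n$, and put $F_d=\h F_{d-1}$. Grade $V$ by splitting this filtration. By Lemma \ref{height}(ii),
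\begin{equation}\label{hr}
\hgt L\leq r .
\end{equation}
The associated graded space of $V$ is a module over the graded algebra $\bar\s=W(r)$, $S(r)$ or $H(r)$ associated with $\s$. It is not trivial, since $\n V\neq0$. So it has a non-trivial graded composition factor $Y=Y_0\oplus\cdots\oplus Y_p$. As $Y$ is faithful, $p$ is at least the highest degree in $\bar\s$, which is $r-1$, $r-2$ or $r-3$ respectively. The end components $Y_0$ and $Y_p$ are simple over $\bar\s_0$. If $\bar\s_0$ is perfect, neither is one-dimensional, since otherwise $Y$ would be trivial. In that case Lemma \ref{height}(i) and (\ref{hr}) give $2p\leq r$.

\medskip\noindent{\bf (i)} $\bar\s=H(r)$. Here $2p\leq r$ forces $p=r-3$. Let $u\in\bar\s_{-1}=\C^r$ be non-isotropic, and let $y\in\bar\s_p=\Lambda^{r-1}\C^r$ be its Hodge dual, so that $[u,y]=0$. For $x\in\bar\s_1$ we have $xy=0$ on $Y$, hence $[u,x]y=0$. The elements $[u,x]$ span $so(u^\perp)$, whose invariants in $Y_0$ have dimension at most 1. By density, every element of $\bar\s_p$ has rank at most 1 as a map $Y_p\to Y_0$. A linear space of such maps has a common image line or a common kernel hyperplane. This would be stable under $so(r)$, which is impossible.

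\medskip\noindent{\bf (ii)} $\bar\s=S(r)$. Here $r=4$ and $p=2$. Lemma \ref{height}(i) also shows that $V$ has just three components. They carry distinct characters of the centre of $SL(4)$, and we take the splitting to be equivariant. If $\s=\tilde S(4)$, the field $\tilde\partial_1=(1+\xi_1\xi_2\xi_3\xi_4)\partial_1$ must therefore map $V_d$ to $V_{d+1}$. Its square is a non-zero element of $\n$, but it kills $V_0$, $V_1$ and $V_2$. This is a contradiction.

If $\s=S(4)$, the same remark shows that $V$ is graded and equals $Y$. We argue as in (i), with $u=\partial_1$ and $y=\xi_2\xi_3\xi_4\partial_1$. The image of $y$ is killed by all $\xi_i\partial_j$ with $i\neq1,j$. So it has weight $-k\epsilon_1$, and $V_0=S^k\bar\s_{-1}$ with $k\geq1$. In the same way $V_2^*=S^{k'}\bar\s_{-1}$ with $k'\geq1$. As $y$ has weight $-2\epsilon_1$, we get $k=k'=1$. Hence $V$ is self-dual, and $\h\subset osp(V)+Z$ for a suitable parity. By Proposition \ref{basic}, $L\approx\Lambda^jV$, and $j=2$ by (\ref{hr}). But $\Lambda^2V\cong osp(V)$ has the proper submodule $\s$.

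\medskip\noindent{\bf (iii)} $\s=W(r)$. The module $V=Y$ is graded by the Euler field. Since $2(r-1)>r$, one end is one-dimensional, say $V_0$. Then $V=\bigoplus_{d\leq p}\Lambda^d\bar\s_{-1}$. The case $p=r$ would give $2r-2\leq r$. So $p=r-1$ and $2r-3\leq r$, whence $r=3$. The top degree part of the induced module is singular for only one character of $V_0$, so $V=\Lambda(3)/\C$.

Take $V_0$ to be even. As before, an $X^+$ of degree 4 vanishes on $L$, so $L\approx\Lambda^kV$. Since $\hgt\Lambda^kV=4$ for $k\geq3$, we have $k=2$. Over the projective subalgebra $sl(3|1)\subset W(3)$ we have $V\cong\Lambda^2\C^{3|1}$, so $\Lambda^2V$ is simple.
\epf

\section{Queer and Heisenberg subalgebras}\label{queer}

In this section the gradation is defined by a principal coweight of a torus $T$, and $\h_0$ acts on each $T$-weight space through a Clifford algebra. If the Clifford form has rank $\varrho$, its simple modules have dimension $2^{\lceil\varrho/2\rceil}$. We shall compare (\ref{theta}) with $L^1=\h_{-1}L^0$, one $T$-weight at a time.

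Three known results are needed.
\begin{itemize}
\item[(Q1)] If $\mu$ is a strict partition with $l\leq r$ parts, the simple $q(r)$-module of highest weight $\mu$ has character $2^{-\lfloor l/2\rfloor}Q_\mu$, where $Q_\mu$ is Schur's $Q$-function \cite{Ser}.
\item[(Q2)] If the $\mu_i-\mu_{i+1}$ are positive integers and all $\mu_i+\mu_j\neq0$, the simple module has dimension $2^{r(r-1)/2}\,D\dim[\mu-\rho]$ \cite{Pen}. Here $D$ is the dimension of its highest weight space, $[\nu]$ is the simple $gl(r)$-module, and $\rho=\frac12(r-1,r-3,\ldots,1-r)$.
\item[(Q3)] Over $q(r)\odot q(s)$, the module $S^k\C^{rs|rs}$ is a sum of simple modules indexed by the strict partitions of $k$ with at most $\min(r,s)$ parts \cite{CW}. The same holds for $\Lambda^k$, by a change of parity.
\end{itemize}

\begin{Proposition}\label{hei}
For $\h=hei(2r)\rtimes so(2r)$ with $r\geq3$, and for $\h=q(r)\odot q(s)$ with $r,s\geq2$, the irreducible pairs have $L=S^2V$ or $\Lambda^2V$. For $\h=hei(4)\rtimes so(4)$ they have $L=S^kV$ or $\Lambda^kV$, $k\geq2$. All of these occur.
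\end{Proposition}

\pf In the Heisenberg case use the coweight $(r-1,\ldots,1,0)$. Every $V_d$ has both parities, and $\dim V_0=\dim V_1=2$. The algebra $\h_0$ is $hei(2)$ plus a torus, so $\dim L^0\leq2$. By Lemma \ref{two} we may assume that $L_0$ is the only non-trivial factor. The relevant weight space of $\h_{-1}$ has dimension 3, with roots $-e_{r-1}$ and $-e_{r-1}\pm e_r$, while $\dim\Hom(V_0,V_1)=4$. So $L_0$ is not a proper hook, and $L\approx S^kV$ after a choice of parity.

Write $S^kV$ as the tensor product of the simple Clifford module and an $so(2r)$-module $M$. The highest weight of $M$ is $k-1$ times a half-spin weight. If $k=2$ then $\dim M=2^{r-1}$, and if $r=2$ then $\dim M=k$. In both cases $M$ is simple. If $k,r\geq3$, consider the part of $S^k(\Lambda(r))$ which is multilinear in three given Grassmann generators. It has dimension 5. By the PBW theorem, the submodule generated by $1^k$ meets it in dimension at most 4.

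For $q(r)\odot q(s)$ all weight spaces of $V$ and all root spaces have dimension $(1|1)$. Each $V_d$ with $0<d<\ell$ contains several weights, so $\dim L_d=1$ by Lemma \ref{top}. Lemma \ref{two}(iii) shows that neither end is a proper hook. Since $\ell=r+s-2$, we have $\h_{-\ell}=0$. So Lemma \ref{ends} gives $L\approx S^kV$ or $\Lambda^kV$, and (Q3) completes the proof.
\epf

The remaining algebra of type (b) is $q(r)\odot q(1)=q(r)+\C J$, where $J$ is the odd involution of $V=\C^{r|r}$ commuting with $q(r)$. It behaves differently. Let $K(c)$ be the simple $gl(2|2)$-module with highest weight $(c,c|0,0)$.

\begin{Proposition}\label{qq}
For $\h=q(r)\odot q(1)$ the irreducible pairs have $L=S_\lambda V$, with $\lambda$ one of $(k)$, $(1^k)$, $(k,k)$, $(2^k)$ and $k\geq2$. When $r=2$ there are also the modules $K(c)$ with $c\in\C\setminus\{0,\pm1\}$. All of these occur.
\end{Proposition}

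\pf Each $V_d$ has dimension $(1|1)$, and each $\Theta_d$ has at most half of full rank. The element $z$ is non-zero on $L$. Otherwise $JL$ would be a proper submodule, so that $J$, and with it $sl(V)$, would annihilate $L$. If $p$ factors have dimension 2, then $\dim L^0=2^p$, while the Clifford form has rank at most $p+1$. Hence $p\leq2$. If $p=1$, Lemma \ref{two} gives a row or a column.

Suppose two adjacent factors are $\langle a,b\rangle$ and $\langle a',b'\rangle$. Then $a+b+a'+b'\neq0$, so at least one summand of the corresponding $\Theta_d$ has distinct eigenvalues. By (C1), (C3) and (C4),
\[
\{a-1,-b\}=\{a',-b'-1\},\qquad\hbox{whence}\qquad (a',b')=(a-1,b-1).
\]
For $r=2$ we twist to make $b=1$, and obtain $L=K(a)$ with $a\neq0,\pm1$. For $r\geq3$, Lemma \ref{two} gives $L\approx S_\lambda V$, where the second hook of $\lambda$ is not proper. So $\lambda=(k,k)$ or $(2^k)$.

It remains to exclude a head and a tail when $r\geq3$. They would be symmetric or antisymmetric powers of degrees $k\neq j$, and we may assume $k\geq2$. Use the coarser gradation $V=V_0\oplus V'$, for which $\Theta_0$ again has at most half of full rank. The second factor is a $j$th power of $V'^*$. Its characteristic matrix $B$ is, up to sign, a contraction followed by an insertion. As $V'$ has superdimension zero, $B(B\pm(j-1))=0$. By (C3) and (C4) we also have $B(B\pm(k-1))=0$. Whatever the signs, this gives $B=0$, contrary to (C1).

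For the converse, let $q_k=Q_{(k)}$. Over $q(r)$, rows and columns have character $q_k$, so they are simple. The two rectangles have character
\[
q_k^2-q_{k+1}q_{k-1}=Q_{(k+1,k-1)},
\]
by the Jacobi--Trudi formula and the relation $\sum_i(-1)^iq_iq_{2k-i}=0$. By (Q1) they have two composition factors over $q(r)$, each of which meets $L^0$. The same is true of $K(c)$, by (Q2), because $\dim K(c)\leq16$. The Clifford form of $\h_0$ on the four-dimensional space $L^0$ has rank 3. So $L^0$ is simple over $\h_0$, and the two composition factors belong to one simple $\h$-module.
\epf

\begin{Proposition}\label{psq}
Let $\h$ have socle $psq(r)$, $r\geq3$, and let $\mu$ be the highest weight of $V$ over $gl(r)\subset sq(r)$. If $\mu=(1,0,\ldots,0)$, then $\h\subset q(r)\odot q(1)$. Otherwise $(\h,L)$ is an irreducible pair exactly when $L=S^2V$ or $\Lambda^2V$, the module $V$ is simple over $sq(r)$, and

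{\rm(i)} $\mu=(2,1,0,\ldots,0)$; or

{\rm(ii)} $r=3$ and $\mu=(c+1,c,c-1)$ with $c\neq0,\pm\frac12$; or

{\rm(iii)} $r=4$ and $\mu=(c+\frac32,c+\frac12,c-\frac12,c-\frac32)$ with $c^2=\frac54$.
\end{Proposition}

\pf We begin with some general remarks. We have $\h=\hat\s$ or $\h=\hat\s+\C\tau$, with $\tau$ odd. A simple $\h$-module equals $Y+\tau Y$ for a simple $\hat\s$-submodule $Y$. So it has at most two composition factors over $\hat\s$, and they agree up to parity. In particular (Q2) also holds for $sq(r)$.

The Clifford form of $sq(r)$ in the weight $\nu$ is the restriction of $\sum\nu_ix_i^2$ to the hyperplane $\sum x_i=0$. If some $\nu_i$ vanishes, its rank is the number of non-zero $\nu_i$. Otherwise its rank is $r-1$, or $r-2$ when $\sum1/\nu_i=0$. Thus every weight space with $\nu\neq0$ has superdimension zero. If the weight $0$ occurs in $V$, it occurs in both parities, since all weights then lie in the root lattice. Finally, $\mu_i=\mu_{i+1}$ implies $\mu_i=0$, because $E_{ii}+E_{i+1,i+1}$ is the bracket of two odd root vectors.

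Let $\mu=(1,0,\ldots,0)$. Choose $\tau$ to commute with $sl(r)$. Only $[\tau,\tau]$ can then differ from its value in $q(r)$, so the Clifford form of $\h_0$ on $V_0$ has rank at most 2. Hence $V=\C^{r|r}$. The algebra $\h$ normalizes the commutant $Z+\C J$ of $sq(r)$, and so lies in $q(r)\odot q(1)$. From now on we exclude this weight and its dual.

\medskip\noindent{\it The module $L$.} Either $V_1$ or $V_2$ contains two different weights, so Lemma \ref{two} applies. If $L_d$ is non-trivial, its Clifford form is a multiple of that of $V_d$, so $\dim L_d=\dim V_d$. By Lemma \ref{small}, a factor in the head is either $V_d$ itself or a hook for $V_d=\C^{1|1}$.

Suppose the head had length at least 2. Then $L_0$ is a proper hook, by Lemma \ref{two}(i), and $V_1$ is a single weight space. The latter forces $\mu=(j,0,\ldots,0)$ or its dual, with $j\geq2$. So $V$ is a symmetric power of the vector module or its dual, and $\dim V_1=4$. By (C4), $\dim\operatorname{im}\Theta_0\geq4\dim L^0$, whereas a root space has dimension 2.

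Thus head and tail have length at most 1, and neither is a proper hook. Since $\ell>r-1$, Lemma \ref{ends} gives $L\approx S^kV$ after a choice of parity. Here $k\geq2$ and $\dim L^0=\dim V_0=2$.

\medskip\noindent{\it The module $V$.} We compare weight multiplicities in $S^kV$ and $U(\h_-)L^0$. Note that $V$ contains the $gl(r)$-module $[\mu]$ in both parities. If $(\mu,\alpha)\geq2$ for a simple root $\alpha$, then $k\mu-2\alpha$ has multiplicity at least 6 in the former and at most 4 in the latter. So all $\mu_i-\mu_{i+1}$ are 0 or 1, and two simple roots $\alpha,\beta$ have $(\mu,\alpha)=(\mu,\beta)=1$. If $k\geq3$, the weight $k\mu-\alpha-\beta$ gives the contradiction $16\leq12$ when $\alpha$ and $\beta$ are adjacent, and $12\leq8$ when they are not. Hence $k=2$.

The Clifford form in the weight $\mu$ has rank at most 2. This leaves the weights in (i), (ii) and (iii), together with
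\[
\mu=(1,0,\ldots,0,-1),\qquad \mu=\rho\ \ (r=4),\qquad \mu=(\tfrac32,\tfrac12,-\tfrac12).
\]
In the first two cases $V$ is self-dual up to parity, so $V\otimes V$ has a trivial composition factor over $\hat\s$. The modules $S^2V$ and $\Lambda^2V$ have the same highest weight and the same dimension. Hence both are reducible.

In the third case let $\alpha=\epsilon_2-\epsilon_3$. Let $f$ and $\bar f$ be the even and odd lowering operators, and $\bar h$ the odd coroot. For $w\in L^0$, the vector $2\bar fw-f\bar hw$ is singular, because $\bar h^2w=0$. So $2\mu-\alpha$ has multiplicity at most 2 in a simple module, while it has multiplicity 4 in $S^2V$.

\medskip\noindent{\it Irreducibility.} In (i), (ii) and (iii) the highest weight spaces of $V$, $S^2V$ and $\Lambda^2V$ have dimension 2. Both squares have dimension $\frac12(\dim V)^2$. It suffices to show that this is the dimension of the simple module with highest weight $2\mu$. In case (i) this follows from (Q1) and the expressions in power sums
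\[
Q_{(2,1)}=\tfrac43(p_1^3-p_3),\qquad Q_{(4,2)}=\tfrac49(p_1^3-p_3)^2 .
\]
This also covers $c=\pm1$ in (ii). In the other cases (Q2) applies to $\mu$ and to $2\mu$. With $R=r(r-1)/2$ it gives the dimensions $2\cdot2^R$ and $2\cdot2^R\dim[\rho]=2\cdot4^R$, as required.
\epf

\section{Irreducible $gl(m|n)\downarrow\h$ branchings}\label{final}

Every case of Proposition \ref{red} has now been examined, except $\hat\s=as$, which is settled by Proposition \ref{as} in the Appendix. If $\h$ lies in one of the algebras (a)--(d), then $L$ is simple over that algebra too. We therefore obtain the following classification, in which $V$ is taken up to parity and duality, and $L$ up to twist and duality.

\begin{Theorem}\label{main}
Let $m,n\geq1$ and $m+n\geq3$. Let $L$ be a finite-dimensional simple $gl(m|n)$-module which is not elementary. Suppose $L$ is simple over a subalgebra $\h$ which does not contain $sl(m|n)$. Then there is a row of Table \ref{tab} which contains $L$ and whose algebra $\mathfrak a$ is normalized by $\h$. Conversely, each module $L$ in the table is simple over the corresponding $\mathfrak a$.
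\end{Theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
\hline
&$\mathfrak a$&$V$&$L$\quad($k\geq2$)\\
\hline
1&$osp(V)$&vector module&$\Lambda^kV$\\
2&$sl(U)$&$\Lambda^2U$&$\Lambda^2V$\\
3&$osp(2|4)$&$(6|4)$&$\Lambda^2V,\ \Lambda^3V$\\
4&$W(3)$&$\Lambda(3)/\C$, $(4|3)$&$\Lambda^2V$\\
5&$as$&spinor, $(4|4)$&$S^2V,\ \Lambda^2V,\ S_{(2,1)}V,\ S_{(2,2)}V$\\
6&$sq(r)$, $r\geq3$&$\mu=(2,1,0,\ldots,0)$&$S^2V,\ \Lambda^2V$\\
7&$sq(3)$&$\mu=\rho+c$, $c\neq0,\pm\frac12$; $(8|8)$&$S^2V,\ \Lambda^2V$\\
8&$sq(4)$&$\mu=\rho+\frac{\sqrt5}2$; $(64|64)$&$S^2V,\ \Lambda^2V$\\
9&$\Lambda(2)\rtimes W(2)$&$\Lambda(2)$&$\Lambda^kV$\\
10&$q(r)\odot q(1)$, $r\geq2$&$(r|r)$&$S^kV,\ \Lambda^kV,\ S_{(k,k)}V,\ S_{(2^k)}V$;\\
&&&$K(c)$, $c\neq0,\pm1$, if $r=2$\\
11&$q(r)\odot q(s)$, $r,s\geq2$&$(rs|rs)$&$S^2V,\ \Lambda^2V$\\
12&$hei(2r)\rtimes so(2r)$, $r\geq2$&$\Lambda(r)$&$S^2V,\ \Lambda^2V$;\\
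&&&$S^kV,\ \Lambda^kV$ if $r=2$\\
\hline
\end{tabular}
\caption{The irreducible branchings of $gl(V)$. In rows 6--8, $\mu$ is the highest weight of $V$, and $\rho+c$ stands for $\rho+(c,\ldots,c)$.}
\label{tab}
\end{table}

For simple subalgebras the list can be made exact.

\begin{Theorem}\label{simple}
Let $\h/Z$ be simple. Then $(\h,L)$ is an irreducible pair if and only if one of the following holds:

{\rm(i)} $\h=\mathfrak a+Z$, with $\mathfrak a$ and $L$ in one of the rows $1$--$8$;

{\rm(ii)} $\h=sl(1|2)+Z$, as in Proposition \ref{basic}{\rm(iii)}, and $L=\Lambda^kV$ with $k\geq2$;

{\rm(iii)} $\h=sq(r)$ with $r\geq3$, $V=\C^{r|r}$, and $L=S^kV$ or $\Lambda^kV$ with $k\geq2$.
\end{Theorem}

\pf Propositions \ref{basic}, \ref{peri}, \ref{vect}, \ref{psq} and \ref{as} leave only the vector module of $sq(r)$, to which Proposition \ref{qq} applies. The rectangles are reducible over $q(r)$. Rows and columns remain simple over $sq(r)$, because their highest weight spaces do.
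\epf

In particular, Proposition \ref{basic}(i) shows that the minimal representations of \cite{GZ1,GZ2} exhaust the irreducible branchings $gl(m|n)\downarrow osp(m|n)$, up to twist and duality, for all $m\geq1$ and all even $n\geq2$. For $sl(N)$ only symmetric and antisymmetric tensors can remain irreducible on a proper subalgebra. Theorem \ref{main} shows that this fails for $gl(m|n)$, and that rows 5 and 10 contain all the exceptions.

\appendix
\section{Appendix}

Here we treat Sergeev's algebra
\[
as=so(6)\oplus Z\oplus\Lambda^2E^*\oplus S^2E,\qquad E=\C^4 .
\]
It contains $\h'=hei(6)\rtimes so(6)$, and it acts on the spinor module $U=\C^{4|4}$ for any non-zero value of the central element \cite{Shc}. The outer derivation of $spe(4)$ rescales the cocycle, so $\hat\s=as$ implies $\h=as$.

\begin{Proposition}\label{as}
The irreducible pairs with $\h=as$ are those with $V=U$ and $L=S_\lambda U$, where $\lambda=(2)$, $(1,1)$, $(2,1)$ or $(2,2)$.
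\end{Proposition}

\pf In the coordinates of $so(6)$ the odd roots are $\pm e_i$, each twice, and the four vectors $(\pm1,\pm1,\pm1)$ with product $1$. We use the coweight $(2,1,0)$, and the torus $T$ of the first two coordinates. Then $\dim\h_{-1}=6$, and the odd part of $\h_0$ consists of the four root vectors for $\pm e_3$.

In the $T$-weight $(x,y)$, the pairing between the roots $e_3$ and $-e_3$ has the matrix
\[
\begin{pmatrix}z&x-y\\x+y&0\end{pmatrix},
\]
up to normalization. Therefore:
\begin{itemize}
\item[(A)] a simple $\h_0$-module of weight $(x,y)$ has dimension 4 if $x\neq\pm y$, and dimension at most 2 otherwise.
\end{itemize}
Over $\h'$, any module $Y$ with non-zero central charge is the tensor product of a spinor module and an $so(6)$-module $M(Y)$. In particular every $V_d$ has both parities.

\medskip\noindent{\bf (i)} $V=U$. There are four components of dimension $(1|1)$, and by (A) at most two factors are non-trivial. A head together with a tail would give $\dim L^0=4$ and $x=y$, contrary to (A). So $L\approx S_\lambda U$, where $\lambda$ has at most two diagonal boxes.

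We have $M(S^2U)=\mathbf 4$ and $M(\Lambda^2U)=\mathbf 4^*$, and these modules are simple by Proposition \ref{hei}. Comparing highest weights and dimensions gives $M(S^3U)=\mathbf{10}+\mathbf 1$. The rule $M(Y\otimes Y')=(\mathbf 4+\mathbf 4^*)\otimes M(Y)\otimes M(Y')$ then gives
\[
M(S_{(2,1)}U)=\mathbf 6+\mathbf{15},\qquad M(S_{(2,2)}U)=\mathbf{20}+\mathbf{20}^*,
\]
where $\mathbf{20}$ has highest weight $(\frac32,\frac12,\frac12)$. No $\h$-module has $M=\mathbf 6$ or $M=\mathbf{20}$. Indeed its first component would have dimension 2 and weight $(\frac32,\frac12)$ or $(2,1)$, contrary to (A). Hence $S_{(2,1)}U$ and $S_{(2,2)}U$ are simple.

Let $Y\subset S^3U$ be the $\h'$-summand with $M(Y)=\mathbf 1$. The $so(6)$-module $\h/\h'=S^2E$ is not self-dual, so it can connect $\mathbf 1$ and $\mathbf{10}$ in one direction only. Thus $Y$ is a submodule or a quotient of $S^3U$ over $\h$.

If $\lambda_1\geq3$, then $L$ is a $\g$-summand of $S^3U\otimes U^{\otimes(|\lambda|-3)}$. We obtain an $\h$-map, in one direction or the other, between $L$ and $Y\otimes U^{\otimes(|\lambda|-3)}$. It is non-zero because $S^3U$ is simple over $\g$. Now $L$ has a weight with first coordinate $|\lambda|/2$, since $S_\lambda\C^{2|2}\neq0$, while the second module has none. So $L$ is reducible. The same argument applies to columns, and hence $\lambda\subset(2,2)$.

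\medskip\noindent{\bf (ii)} $\dim M(V)>1$. By (A), $M(V)$ is not a trivial module. Our coweight is principal for $so(5)$, so the graded dimension of $M(V)$ is symmetric and unimodal, with at least four terms. That of $V$ is obtained from it on multiplying by $2(1+t+t^2+t^3)$. Hence $\ell\geq6$, $\dim V_1\geq4$, and $\dim V_d\geq6$ for $2\leq d\leq\ell-2$.

Since $\dim L^0\leq4$, Lemmas \ref{small} and \ref{two} show that head and tail have length at most 1. Neither is a proper hook, because $2\dim V_1>\dim\h_{-1}$. By Lemma \ref{ends}, $L\approx S^kV$ or $\Lambda^kV$ with $k\geq2$, and $\dim V_0=2$. By (A), the highest weight of $M(V)$ has the form $(x,x,y)$ with $x>0$.

Now use the coweight $(1,0,0)$. Modulo its centre, the new $\h_0$ is $psl(2|2)$. The new first component of $V$ is $\C^{2|2}\otimes M'$, where the $so(4)$-module $M'$ contains the weight $(x,y)$. Thus $\dim M'\geq2$. By Lemma \ref{top} and Proposition \ref{basic}, this component has dimension 8. So $\dim M'=2$, $x=\frac12$, and $M(V)=\mathbf 4$ or $\mathbf 4^*$.

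It follows that $V\approx S^2U'$ or $\Lambda^2U'$, where $U'$ is the spinor module with half the central charge. Then $L$ is simple over $gl(U')\supset\h$. By Proposition \ref{basic}(ii) it is $S_{(3,1)}U'$ or $S_{(2,1,1)}U'$. Both are reducible over $\h$, by (i).
\epf

\end{document}
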